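# Characters and Unitarity of Quasifinite Representations: $gl(\lambda)$ and the Lie Algebras of Associative Algebras with an Inner Grading

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** We find the characters of all irreducible quasifinite highest weight representations of Feigin's Lie algebra $gl(\lambda)$ [1], for every $\lambda$, and decide which of them are unitary. Both problems are solved for the Lie algebra of *any* finitely generated associative algebra with an inner $\mathbb Z$-grading.

**0.2.** Let $A$ be a unital associative $\mathbb C$-algebra with an element $h$ such that
$$A=\bigoplus_{k\in\mathbb Z}A_k,\qquad A_k=\{a\mid [h,a]=ka\}.$$
We assume that for some $d$ the $A_k$ with $|k|\le d$ generate $A$. This holds if $A$ is finitely generated. The $A_k$ may be infinite-dimensional, and $A_0$ may be noncommutative.

A *cyclic cocycle* is a skew-symmetric bilinear form satisfying
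$$\omega(xy,z)=\omega(x,yz)+\omega(y,zx).\tag{1}$$
Fix one, possibly zero, with $\omega(A_k,A_l)=0$ for $k+l\ne0$. Let $\mathfrak g=A\oplus\mathbb Cc$ be the Lie algebra with central element $c$ and bracket $ab-ba+\omega(a,b)c$.

Let $E$ be a finite-dimensional irreducible $\mathfrak g_0$-module with $c=1$. Let $\mathfrak g_{>0}$ act on it by zero, and denote by $L(E)$ the irreducible quotient of the induced module. It is *quasifinite* if all its levels, the eigenspaces of $h$, are finite-dimensional.

**0.3.** The basic example is the generalized Weyl algebra $A(T)$ of a nonzero polynomial $T$:
$$[h,e]=e,\qquad [h,f]=-f,\qquad fe=T(h),\qquad ef=T(h-1).$$
The choice $T(s)=\pm(s-\frac\lambda2)(s+\frac\lambda2+1)$, $\omega=0$ gives $gl(\lambda)$. Our $h$ is half the usual element of $sl_2$. The choice $T=1$ with the Kac–Peterson cocycle gives $W_{1+\infty}$.

Other examples are Weyl algebras, matrix differential operators on the circle, and all quotients of enveloping algebras of semisimple Lie algebras. The last family contains the twisted differential operators on flag varieties, the higher rank analogues of $gl(\lambda)$.

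**0.4.** Kac and Radul [2] reduced quasifinite $W_{1+\infty}$-modules to modules over infinite matrices with entries in $\mathbb C[t]/t^m$, and found the unitary ones. Characters of special families were computed in [4, 5]. Kac and Liberati [6] treated unitarity for $W_\infty$.

Shoikhet [3] carried the method over to $gl(\lambda)$ and studied the modules with a one-dimensional first level. Already there the zeros of $T$ give exceptional modules, which need a degenerate matrix algebra.

Chaffe and Topley [7] computed the multiplicities in category $\mathcal O$ for truncated current algebras by a recursion. Together with [2], this gives a recursion for the characters of $W_{1+\infty}$. It does not apply at the zeros of $T$, and for general $A$ no embedding into a known matrix algebra is given in advance.

**0.5.** Our general results are the following.

* **Characters** (Theorem 2). The character of every quasifinite $L(E)$ is an explicit product of free boson factors and characters of irreducible highest weight modules over $gl_n$, $n\le\infty$. It is therefore determined by Kazhdan–Lusztig polynomials of symmetric groups, whatever $A$ is.
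* **Unitarity** (Theorem 3). $L(E)$ is unitary exactly when the form is nonnegative on the vectors $av$, where $a\in A$ and $v$ is the highest vector, and the highest weights of these $gl_n$-modules belong to an explicit list.

Chapter 1 treats finite-dimensional algebras. In Chapter 2 we build, from the highest weight alone, a substitute for the matrix algebras of Kac and Radul. Each level of $L(E)$ is then computed in a finite-dimensional corner of it. Chapter 3 treats unitarity.

Several tools are borrowed. Lemma 2 is a highest weight form of Mackey's little group method (see [8, Ch. 5], [9]). Lemma 4 is of the type proved by Lewin [10], and Lemma 5 uses an argument of Herstein [11]. The splitting off of a Fock space in Chapter 3 is the metaplectic factorization of [12].

**0.6.** We state the answers for $A(T)$, and so for $gl(\lambda)$.

A *chain* $C$ is an ordered set isomorphic to an interval of $\mathbb Z$, with a complex *label* on each *bond*, that is, on each pair $i<j$ of neighbours. Let $L_C$ be the irreducible highest weight module over the finite matrices indexed by $C$ for which $E_{ii}-E_{jj}$ acts on the highest vector by the label. We normalize $\operatorname{ch}L_C$ to be a series in the $z_j/z_i$, $i<j$, with constant term 1. Each coefficient agrees with the one for any large enough finite interval of $C$, so it is given by the Kazhdan–Lusztig formula [13].

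Let $L$ be an irreducible highest weight module for $A=A(T)$, with highest vector $v$. Define $\psi$ by $[e\,p(h),f]v=\psi(p)v$, and put
$$\Psi(z)=\sum_{n\ge0}\frac{\psi(h^n)}{z^{n+1}},\qquad T_k(z)=\prod_{l=0}^{k-1}T(z+l),\qquad \Psi_k(z)=T_k(z)\sum_{j=0}^{k-1}\frac{\Psi(z+j)}{T(z+j)}.$$
For $gl(\lambda)$, the polynomial $[e\,p(h),f]$ has degree $\deg p+1$. So every $\psi$ occurs, and $\psi$ determines the highest weight up to its value on $1$.

**Theorem A.** *$L$ is quasifinite if and only if $\Psi$ is rational. In that case let $m(t,k)\ge0$ be the order of the pole of $\Psi_k$ at $t$. For $k\ge1$ declare*
$$t\sim t+k\iff T_k(t)\ne0\ \text{ and }\ m(t,k)\le1 .$$
*This defines an equivalence relation on $\mathbb C$. Order each class decreasingly, and give neighbours $t+k$, $t$ the label*
$$\operatorname{Res}_{z=t}\frac{\Psi_k(z)}{T_k(z)}+\sum_{0<j<k}m(t+j,k-j).$$
*Then, with $z_s=q^{-s}$,*
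$$\sum_{n\ge0}\dim L_n\,q^n=\prod_{k\ge1}\ \prod_{t\not\sim t+k}(1-q^k)^{-m(t,k)}\cdot\prod_{\text{classes }C}\operatorname{ch}L_C .$$

**0.7.** Suppose each bond of a chain has a real label and a sign. A finite chain is *admissible* if one of the following holds.

* **(U1)** All labels are zero.
* **(U2)** All bonds are positive and all labels lie in $\mathbb Z_{\ge0}$.
* **(U3)** Exactly one bond is negative, the other labels lie in $\mathbb Z_{\ge0}$, and
$$N\in\mathbb Z_{\ge0}\quad\text{or}\quad N>\min(p_+-a_+,\ p_--a_-)-1 .$$
Here $p_\pm$ count the points on the two sides of the negative bond. The number $a_\pm$ is the distance from that bond to the farthest bond with nonzero label on that side, or $0$ if there is none. Finally $N=-(\text{sum of all labels})-a_+-a_-$.

An infinite chain is admissible if all its finite intervals are.

Let $T$ be real and put $h^*=h$, $e^*=f$. Join $s\in\mathbb R$ to $s+1$ whenever $T(s)\ne0$, and give this bond the sign of $T(s)$. Call the connected components *strings*.

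**Theorem B.** *Assume that $\omega$ and the highest weight are real with respect to $*$. A quasifinite $L$ is unitary if and only if the following hold.*

1. *$\Psi=\sum r_s/(z-s)$, a finite sum with $s\in\mathbb R$ and $r_s\ge0$.*
2. *Every string, with the label $r_s/T(s)$ on the bond $\{s,s+1\}$, is admissible.*
3. *If $T(s)=0$ and $r_s>0$, then all bonds of the strings through $s$ and $s+1$ are positive.*

## Chapter 1. The Lie Algebra of a Finite-Dimensional Associative Algebra

### 1. The Character Formula

**1.0.** Let $R$ be a finite-dimensional algebra with radical $J$. Let $\varepsilon_1,\dots,\varepsilon_n$ be a complete system of primitive orthogonal idempotents. Put $R_{ij}=\varepsilon_iR\varepsilon_j$ and $D=\bigoplus R_{ii}$.

Let $\Omega$ be a cyclic cocycle with $D\subset\ker\Omega$. For $u\in\ker\Omega$, identity (1) gives
$$\Omega(xu,y)=\Omega(x,uy),\qquad \Omega(ux,y)=\Omega(x,yu).\tag{2}$$
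So $R_{ij}$ pairs only with $R_{ji}$. Let $m_{ij}$ be the rank of this pairing.

Let $\widehat R=R\oplus\mathbb Cc$ be the corresponding Lie algebra. For $\theta\in\mathbb C^n$, let $L(R,\theta)$ be the irreducible module with a nonzero vector $v$ such that
$$cv=v,\qquad \varepsilon_iv=\theta_iv,\qquad(\operatorname{rad}D)v=0,\qquad R_{ij}v=0\quad(i<j).$$
Its character is taken with respect to the $\varepsilon_i$ and normalized as in 0.6.

**1.1.** An *inverse pair* consists of $x\in R_{ij}$ and $y\in R_{ji}$ with $xy=\varepsilon_i$, $yx=\varepsilon_j$. Every element of $R_{ij}\setminus J$ belongs to one. Write $i\sim j$ if there is an inverse pair with
$$\Omega(x,wy)=0\quad\text{for all }w\in\operatorname{rad}R_{jj}.\tag{3}$$
In that case put $\mu_{ij}=\Omega(x,y)$. Any other inverse pair is $(xu,u^{-1}y)$ for a unit $u\in R_{jj}$. By (2), neither condition (3) nor $\mu_{ij}$ depends on the pair.

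**Lemma 1.** *The relation $\sim$ is an equivalence relation. If $i\sim j$, then $\Omega(R_{ij},J)=0$.*

*Proof.* By (1), $P=\{x\mid\Omega(x,J)=0\}$ is a subalgebra containing $D$. For an inverse pair we have $J_{ji}=(\operatorname{rad}R_{jj})y$ and $J_{ij}=x\operatorname{rad}R_{jj}$. By (2), condition (3) is therefore equivalent to $x\in P$, and also to $y\in P$. So $i\sim j$ means that $P$ contains an inverse pair, and this is an equivalence relation. Finally $R_{ij}=xR_{jj}\subset P$. ∎

Make each class $C$ a chain by giving neighbours $i<j$ in $C$ the label
$$\nu_{ij}=\theta_i-\theta_j+\mu_{ij}+\sum_{i<l<j}m_{il}.\tag{4}$$

**Theorem 1.**
$$\operatorname{ch}L(R,\theta)=\prod_{i<j,\ i\not\sim j}(1-z_j/z_i)^{-m_{ij}}\prod_C\operatorname{ch}L_C.$$

The case $R=\operatorname{Mat}_n(\mathbb C[t]/t^m)$ is the setting of [7] in type A. Sections 2 and 3 prove the theorem.

### 2. Reduction along an Abelian Ideal

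**2.1.** Let $\mathfrak a$ be a finite-dimensional Lie algebra, and let $\mathfrak t\subset\mathfrak a$ be an abelian subalgebra acting diagonalizably. Fix an element of $\mathfrak t$ on which all nonzero weights of $\mathfrak a$ are real and nonzero. This gives $\mathfrak a=\mathfrak a_-\oplus\mathfrak a_0\oplus\mathfrak a_+$. A highest weight is a character of $\mathfrak a_0$.

Let $\mathfrak z$ be an abelian ideal and $\varphi\in\mathfrak z^*$. Put $\mathfrak k=\{x\mid\varphi([x,\mathfrak z])=0\}$, and assume $\mathfrak a_0\subset\mathfrak k$. Let $x_1,\dots,x_r$ be a basis of a complement to $\mathfrak k$, with weights $\beta_p$. Write $|\beta_p|$ for the positive one of $\pm\beta_p$.

**Lemma 2.** *Let $L'$ be an irreducible $\mathfrak k$-module of highest weight $\theta'$ on which $\mathfrak z$ acts by $\varphi$. Then the irreducible $\mathfrak a$-module of highest weight*
$$\theta(y)=\theta'(y)+\operatorname{tr}\bigl(\operatorname{ad}y\mid(\mathfrak a/\mathfrak k)_-\bigr)$$
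*has normalized character $\prod_p(1-e^{-|\beta_p|})^{-1}\operatorname{ch}L'$.*

*Proof.* **(i) Differential operators.** Put $g=e^{\xi_1x_1}\cdots e^{\xi_rx_r}\in U(\mathfrak a)[[\xi]]$. The series $(\partial_pg)g^{-1}\in\mathfrak a[[\xi]]$ has constant term $x_p$. So for $x\in\mathfrak a$ there is a unique expression
$$gxg^{-1}=\sum_pa_p(\xi)\,(\partial_pg)g^{-1}+\kappa(\xi),\qquad\kappa\in\mathfrak k[[\xi]].$$
Set $\mathcal D(x)=\sum a_p\partial_p+\kappa$.

For a $\mathfrak k$-module $M$, evaluation at $g$ identifies $\operatorname{Hom}_{\mathfrak k}(U(\mathfrak a),M)$ with $M[[\xi]]$, and $x$ acts there by $\mathcal D(x)$. Taking $M=U(\mathfrak k)$ shows that $\mathcal D$ is a Lie homomorphism.

Give $\xi_p$ the weight $-\beta_p$, and let $\mathcal O$ be the ring spanned by the homogeneous power series. Since $g$ has weight zero, $\mathcal D$ preserves weights and has coefficients in $\mathcal O$.

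**(ii) The module.** Let $F$ be the irreducible module over the Weyl algebra in $\xi_p,\partial_p$ generated by a vector $v_0$ with
$$\xi_pv_0=0\quad(\beta_p<0),\qquad\partial_pv_0=0\quad(\beta_p>0).$$
Its character is $\prod(1-e^{-|\beta_p|})^{-1}$.

Let $\mathfrak m\subset\mathcal O$ be the ideal generated by the $\xi_p$ of positive weight. Equivalently, it is generated by all series of positive weight. Each vector of $F$ is killed by a power of $\mathfrak m$. Each homogeneous series is a polynomial modulo $\mathfrak m^N$, because a bound on the degree in the positive variables bounds the degree in the negative ones. Thus $\mathcal O$ acts on $F$, compatibly with the $\partial_p$, and $\mathcal D$ makes $F\otimes L'$ an $\mathfrak a$-module.

**(iii) The highest weight.** Let $v'$ be the highest vector of $L'$. Then $v_0\otimes v'$ spans the top weight space. For $y\in\mathfrak a_0$ we have $\kappa(0)=y$ and
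$$a_q=-\sum_p(\operatorname{ad}y)_{qp}\,\xi_p+\text{higher terms}.$$
The coefficient of $v_0$ in (monomial)$\cdot\,\partial_qv_0$ is zero unless the monomial is $\xi_q$ and $\beta_q<0$, when it is $-1$. Nonconstant terms of $\kappa$ contribute nothing to the coefficient of $v_0$. So $y$ acts on $v_0\otimes v'$ by $\theta(y)$.

**(iv) Irreducibility.** Let $V$ be a submodule. Choose $\zeta_p\in\mathfrak z$ of weight $-\beta_p$ with $\varphi([x_q,\zeta_p])=\delta_{pq}$. We have $\varphi(\zeta_p)=0$, since $\mathfrak t\subset\mathfrak k$. Hence $\zeta_p$ acts by the scalar series
$$\eta_p=\varphi(g\zeta_pg^{-1})=\xi_p+\text{higher terms}.$$
The substitution $\xi\mapsto\eta$ is an automorphism of $\mathcal O$ preserving $\mathfrak m$. So every element of $\mathcal O$ is a polynomial in $\eta$ modulo $\mathfrak m^N$, and $V$ is $\mathcal O$-stable.

Apply $\mathcal D$ to the $x_p$ and to a weight basis of $\mathfrak k$. At $\xi=0$ the resulting operators reduce to the $\partial_p$ and to that basis. Their transition matrix has homogeneous entries and constant term the identity, so it is invertible over $\mathcal O$. Hence $V$ is stable under all $\partial_p$ and under $1\otimes\mathfrak k$. It follows that $V$ is $0$ or $F\otimes L'$. ∎

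### 3. Proof of Theorem 1

**3.1. Lemma 3.** *If $J\ne0$, there is a nonzero ideal $Z\subset J$ with $Z^2=0$ and $\Omega(Z,Z)=0$.*

*Proof.* Let $J^r$ be the last nonzero power of $J$, and take $0\ne\zeta\in\varepsilon_iJ^r\varepsilon_j$. If $R_{ji}\not\subset J$, multiply $\zeta$ by a member of an inverse pair to arrange $i=j$. Put $Z=R\zeta R$. Then $Z^2=0$.

By (1), $\Omega(x\zeta y,w)=\Omega(\zeta,ywx)$ for $w\in Z$. So it suffices to show $\Omega(\zeta,Z_{ji})=0$. If $i=j$, then $\zeta\in D$. Otherwise $Z_{ji}=R_{ji}\zeta R_{ji}\subset J\zeta J=0$. ∎

**3.2.** We use induction on $\dim R$. If $J=0$, then $R=\bigoplus_C\operatorname{Mat}(C)$ and $m_{il}=0$ for $i\not\sim l$. By (1), $\mu_{il}=\mu_{ij}+\mu_{jl}$ within each class. So $\Omega$ is a coboundary, and the theorem is immediate.

Otherwise take $Z$ from Lemma 3 and put $K=\{x\mid\Omega(x,Z)=0\}$. By (1) this is a subalgebra. It contains $Z$, and by Lemma 1 it contains $R_{ij}$ whenever $i\sim j$.

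The cocycle descends to $R'=K/Z$, which again satisfies the assumptions of 1.0. Inverse pairs in $R'$ lift to inverse pairs in $K$. Hence $R$ and $R'$ have the same relation $\sim$ and the same $\mu_{ij}$.

Put $d_{ij}=\dim(R/K)_{ij}$. It vanishes for $i\sim j$. It depends only on the classes of $i$ and $j$, because $R/K$ is a $K$-bimodule.

The image of $Z_{ji}$ in $R_{ji}/\ker\Omega$ has dimension $d_{ij}$. So, modulo $\ker\Omega$, the space $K_{ij}$ has dimension $m_{ij}-d_{ij}$. The kernel of its pairing with $K_{ji}$ is the image of $Z_{ij}$. Therefore the ranks for $R'$ are
$$m'_{ij}=m_{ij}-d_{ij}-d_{ji}.\tag{5}$$

**3.3.** Apply Lemma 2 with $\mathfrak a=\widehat R$, $\mathfrak z=Z\oplus\mathbb Cc$, $\varphi(Z)=0$ and $\varphi(c)=1$. Then $\mathfrak k=\widehat K$. Take $L'=L(R',\theta')$, where
$$\theta'_i=\theta_i+\sum_{l>i}d_{li}-\sum_{l<i}d_{il}.$$
Elements of $\operatorname{rad}D$ are ad-nilpotent and contribute no trace. We obtain
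$$\operatorname{ch}L(R,\theta)=\prod_{i<j}(1-z_j/z_i)^{-d_{ij}-d_{ji}}\operatorname{ch}L(R',\theta').$$
For neighbours $i<j$ in a class, the properties of $d_{ij}$ give
$$\theta'_i-\theta'_j=\theta_i-\theta_j+\sum_{i<l<j}(d_{il}+d_{li}).$$
By (5), the labels (4) for $(R',\theta')$ and $(R,\theta)$ coincide. The induction hypothesis and (5) complete the proof. ∎

## Chapter 2. Quasifinite Representations: the Characters

### 1. The Highest Weight as a Cocycle

**1.0.** We return to the setting of 0.2. Our first step is to encode $\omega$ and $E$ in a single cyclic cocycle.

**1.1. Lemma 4.** *A subalgebra $K$ of finite codimension in a unital algebra $B$ contains a two-sided ideal of $B$ of finite codimension.*

*Proof.* The kernel $K_1$ of the left action of $K$ on $B/K$ is a right ideal of $B$ of finite codimension. Take the annihilator of the right module $B/K_1$. ∎

**Lemma 5.** *There is a surjective algebra homomorphism $\rho=(\rho_p):A_0\to\bigoplus_p\operatorname{Mat}_{n_p}$ with the following property. Each $a\in A_0$ acts on $E$ as $\pi(\rho(a))$ plus a scalar, where $\pi$ is an irreducible representation of $\bigoplus gl_{n_p}$ that is nontrivial on each $sl_{n_p}$. The sum is empty if $\dim E=1$.*

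*Proof.* Let $K\subset A_0$ consist of the elements acting by scalars. Since $E$ is irreducible, $A_0/K$ is a semisimple Lie algebra. The identity
$$[ab,x]=[a,bx]+[b,xa]$$
shows that for $a,b\in K$ the product $ab$ is central in $A_0/K$. Hence $K$ is an associative subalgebra.

By Lemma 4, $A_0/K$ is a quotient of the Lie algebra of a finite-dimensional quotient algebra of $A_0$. The radical of that algebra maps to a nilpotent ideal, hence to zero. So $A_0/K$ is the sum of some of the factors $\operatorname{Mat}_{n_p}/\mathbb C$. ∎

**1.2.** Let $v\in E$ be a highest vector of $\pi$, and write its weight as a diagonal matrix $\Delta$. Each block of $\Delta$ is nonscalar. For $a\in A_0$, let $\chi(a)$ be the coefficient of $v$ in the weight decomposition of $av$. Extend $\chi$ by zero to the other $A_k$, and put
$$\Omega(a,b)=\omega(a,b)+\chi(ab-ba).$$
This is a cyclic cocycle.

From now on we replace $a\in\mathfrak g$ by $a-\chi(a)c$. The cocycle in the bracket becomes $\Omega$, and $a\in A_0$ acts on $E$ by
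$$\bar\pi(\rho a)=\pi(\rho a)-\operatorname{tr}(\Delta\,\rho a).$$
Consequently
$$\Omega(a,b)=\operatorname{tr}\bigl(\Delta[\rho a,\rho b]\bigr)\qquad(a,b\in A_0).\tag{6}$$

For $a\in A_k$ and $b\in A_{-k}$ with $k>0$, the number $\Omega(a,b)$ is the coefficient of $v$ in $a(bv)$. So if $L(E)$ is quasifinite, then
$$\Omega\text{ has finite rank on }A_k\times A_{-k}\text{ for every }k.\tag{F}$$

### 2. Unrolling the Algebra along the Spectrum of $h$

**2.1.** Assume (F). Let $\widetilde A=\bigoplus\widetilde A_{st}$, summed over $s,t\in\mathbb C$ with $s-t\in\mathbb Z$, where $\widetilde A_{st}$ is a copy of $A_{s-t}$. Write $a_{st}$ for the copy of $a$, and $1_s$ for $1_{ss}$. Multiply by $a_{st}b_{tu}=(ab)_{su}$, all other products being zero.

Each $\rho_p(h)$ is a scalar. So $\mathbb C[h]\subset\ker\Omega$ by (6), and (2) holds for $u\in\mathbb C[h]$. Thus $A_k/\ker\Omega$ is a finite-dimensional right $\mathbb C[h]$-module. Let $a^{(t)}$ be the component of $a$ in its generalized eigenspace with eigenvalue $t$. Define
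$$\widetilde\Omega(a_{st},b_{ts})=\Omega(a^{(t)},b),$$
with all other pairings zero. For fixed $k$ only finitely many $t$ contribute, and
$$\Omega(a,b)=\sum_t\widetilde\Omega(a_{t+k,t},b_{t,t+k})\qquad(a\in A_k,\ b\in A_{-k}).\tag{7}$$

**Lemma 6.** *$\widetilde\Omega$ is a cyclic cocycle.*

*Proof.* Let $\delta$ be a polynomial equal to $1$ to high order at $0$, and vanishing to high order at the other points of a large finite set. Put $\delta_t=\delta(h-t)$. For the finitely many pairings in a given identity we then have
$$\widetilde\Omega(a_{st},b_{ts})=\Omega(a\delta_t,b),\qquad a\delta_t=\delta_sa .$$
Skew-symmetry follows from (2). Identity (1) for $x_{st},y_{tu},z_{us}$ follows from (2) and from (1) applied to $x\delta_t,y,z$. ∎

**2.2.** A *model* is a quotient $\Lambda$ of $\widetilde A$ by an ideal contained in $\ker\widetilde\Omega$, such that every $\Lambda_{st}$ is finite-dimensional and every $(h-s)_{ss}$ is nilpotent.

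A *window* is a finite set $S\subset\mathbb C$ meeting each coset of $\mathbb Z$ in an interval. Put $1_S=\sum_{s\in S}1_s$.

**Proposition 1.** *The quotient $\Lambda^{\min}$ of $\widetilde A$ by the largest ideal contained in $\ker\widetilde\Omega$ is a model. For all large windows $S$, the algebra $1_S\Lambda^{\min}1_S$ has no nonzero ideal contained in $\ker\widetilde\Omega$.*

*Proof.* Put $N=\ker\widetilde\Omega$, which is a subalgebra by (1). Take $S$ large enough to contain $s$ and $t$ whenever $|s-t|\le d$ and $\widetilde A_{st}\not\subset N$. Put $B=1_S\widetilde A1_S$.

We claim that if an ideal $I$ of $B$ lies in $N$, then $\widetilde AI\widetilde A\subset N$. The algebra $\widetilde A$ is spanned by products $u_1\cdots u_r$ of elements $a_{st}$ with $|s-t|\le d$. Iterating (1) gives
$$\widetilde\Omega(u_1\cdots u_r,y)=\sum_i\widetilde\Omega(u_i,\ u_{i+1}\cdots u_r\,y\,u_1\cdots u_{i-1}).\tag{8}$$
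Let $y\in\widetilde AI\widetilde A$. If $u_i\notin N$, then $u_i\in B$. Only the component of the second argument in $1_S\widetilde AI\widetilde A1_S=I$ then matters, and it lies in $N$. So every term vanishes, which proves the claim. The second assertion of the proposition follows.

The subalgebra $N\cap B$ has finite codimension in $B$. By Lemma 4 and the claim, $1_S\Lambda^{\min}1_S$ is finite-dimensional.

The element $\sum_{s\in S}(h-s)_{ss}$ is central in $B$. By the definition of $\widetilde\Omega$, some power of it generates an ideal of $B$ inside $N$. By the claim, that power vanishes in $\Lambda^{\min}$. ∎

**2.3.** Fix any model $\Lambda$. Let $\rho^s$ be the sum of those $\rho_p$ with $\rho_p(h)=s$. On $\widetilde A_{ss}$ the cocycle is given by (6) with $\rho^s$ in place of $\rho$. The blocks of $\Delta$ are nonscalar, so $\rho^s$ kills every ideal in the kernel of this form. Thus $\rho^s$ factors through $\Lambda_{ss}$.

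Write each $1_s$ as a sum of primitive orthogonal idempotents $\varepsilon_i$, each mapped by $\rho^s$ to a diagonal matrix unit or to zero. Put $s_i=s$ for these $i$.

Order $\mathbb C=\mathbb R^2$ lexicographically, and put $i<j$ if $s_i>s_j$. Among indices with the same $s$, choose an order compatible with that of the matrix units in each block. By (6), each $\varepsilon_i\Lambda\varepsilon_i$ lies in $\ker\widetilde\Omega$.

Hence every corner $1_S\Lambda1_S$ satisfies the assumptions of Chapter 1. The numbers $m_{ij}$, the relation $\sim$ and the labels
$$\nu_{ij}=\mu_{ij}+\sum_{i<l<j}m_{il}$$
do not depend on the window containing $s_i$ and $s_j$. So the whole index set is divided into chains $C$.

If $s_i=s_j$ and $m_{ij}\ne0$, then $\rho^{s_i}(\varepsilon_i\Lambda\varepsilon_j)\ne0$, and (6) gives $i\sim j$.

### 3. The Main Theorem

**3.1.** For a finitely supported $\beta:\mathbb C\to\mathbb Z$, let $L^\beta$ be the generalized weight space of $\mathbb C[h]$ in $L(E)$ with weight $p\mapsto\sum\beta(s)p(s)$. In the normalization of 1.2, $E$ has weight zero. Put
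$$\operatorname{ch}L(E)=\sum_\beta\dim L^\beta\prod_sz_s^{\beta(s)}.$$
The substitution $z_s=q^{-s}$ gives the $q$-character.

**Theorem 2.** *$L(E)$ is quasifinite if and only if* (F) *holds. In that case it is the sum of the $L^\beta$, and for every model*
$$\operatorname{ch}L(E)=\prod_{i<j,\ i\not\sim j}\Bigl(1-\frac{z_{s_j}}{z_{s_i}}\Bigr)^{-m_{ij}}\ \prod_C\operatorname{ch}L_C\Big|_{z_i=z_{s_i}}.$$
*Only finitely many factors contribute to each level.*

Necessity of (F) was shown in 1.2. The rest of this section assumes (F).

**3.2.** Let $S$ be a window containing all $\rho_p(h)$, and put $R=1_S\Lambda1_S$, graded by $s-t$. Then $\widehat R_0$ acts on $E$ through $\bar\pi$ and the $\rho^s$. Let $L^R$ be the irreducible $\widehat R$-module with top level $E$. The vector $v$ is killed by all $R_{ij}$ with $i\le j$, so $L^R=L(R,0)$.

Define a linear map $\tau:A\to R$ by
$$\tau(a)=\sum_{s,t\in S,\ s-t=k}a_{st}\qquad(a\in A_k).$$
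It is not a homomorphism in general. It is surjective, by the Chinese remainder theorem and the nilpotency of the $(h-t)_{tt}$.

**Proposition 2.** *Fix $n$. For all large $S$, the rule*
$$b_1\cdots b_mu\mapsto\tau(b_1)\cdots\tau(b_m)u\qquad(b_i\in A_{<0},\ u\in E)$$
*defines an isomorphism between the levels $\le n$ of $L(E)$ and of $L^R$.*

*Proof.* Let $\Sigma$ be a finite set containing all $\rho_p(h)$, and containing $s$ and $t$ whenever $|s-t|\le n$ and $\widetilde A_{st}\not\subset\ker\widetilde\Omega$. Take $S\supset\Sigma+\{-n,\dots,n\}$.

Let $a_1,\dots,a_l$ have positive degrees and $b_1,\dots,b_m$ negative degrees, with totals $n'$ and $-n'$, where $n'\le n$. We claim that
$$a_1\cdots a_lb_1\cdots b_m\quad\text{and}\quad\tau(a_1)\cdots\tau(a_l)\tau(b_1)\cdots\tau(b_m),$$
taken in the enveloping algebras, induce the same operator on $E$.

Commute factors of positive degree to the right and factors of negative degree to the left. The operator becomes a sum of products of iterated brackets of degree zero. The form of this sum depends only on the degrees of the letters.

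Such a bracket acts on $E$ by
$$\bar\pi\rho(xy-yx)+\Omega(x,y),$$
where $x,y$ are iterated commutators in $A$ of degrees $\pm k$, $|k|\le n$. By (7), this depends only on the components $x_{st}$, $y_{ts}$ and $(xy-yx)_{ss}$ with $s,t\in\Sigma$. The same is true in $R$.

Let $w$ be a word using each letter at most once. All its subwords have degree in $[-n,n]$. So for $t\in\Sigma$, every intermediate index of $w_{st}$ lies in $S$. Hence the $(s,t)$-component of the corresponding word in the $\tau$-images is $w_{st}$. This proves the claim.

In either module, a vector of level $n'$ is zero exactly when all raising words of degree $n'$ kill it. The proposition follows from the claim and the surjectivity of $\tau$. ∎

**3.3. Proof of Theorem 2.** The levels of $L^R$ are finite-dimensional. By Propositions 1 and 2, $L(E)$ is quasifinite.

The isomorphism of Proposition 2 takes $p(h)$ to $\tau(p(h))$, since $\tau[p(h),b]=[\tau(p(h)),\tau(b)]$. The difference $\tau(p(h))-\sum p(s_i)\varepsilon_i$ lies in $\operatorname{rad}D$. It is ad-nilpotent and kills $v$, so it acts locally nilpotently. Thus up to level $n$ the character of $L(E)$ is given by Theorem 1 for $R$, with $\theta=0$ and $z_i=z_{s_i}$.

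The chains of $R$ are intervals of the chains $C$, with the same labels. As $S$ grows, the formula of Theorem 1 increases coefficientwise to the stated product. Up to level $n$ it is constant for large $S$. This proves both the formula and the finiteness assertion. ∎

### 4. The Case of $gl(\lambda)$

**4.1. Proof of Theorem A.** In $A(T)$ we have $A_k=e^k\mathbb C[h]$, $A_{-k}=\mathbb C[h]f^k$ and $f^ke^k=T_k(h)$. The top level is one-dimensional, so $A_0\subset\ker\Omega$. Also $\Omega(e\,p(h),f)=\psi(p)$. Identity (8) for $\Omega$ gives
$$\Omega(e^kp(h),f^k)=\sum_{j=0}^{k-1}\Omega\bigl(e,\ e^jp(h)f^ke^{k-1-j}\bigr)=\sum_{j=0}^{k-1}\psi\Bigl(p(h-j)\prod_{0\le l<k,\ l\ne j}T(h-j+l)\Bigr).$$

For $k=1$ the pairing is the Hankel form $\psi(pp')$. It has finite rank exactly when $\Psi$ is rational. In that case $\psi(p)$ is the sum of the finite residues of $p\Psi$, and
$$\Omega\bigl(e^kp(h),p'(h)f^k\bigr)=\sum_t\operatorname{Res}_{z=t}\,pp'\Psi_k.\tag{9}$$
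So (F) holds. The term of (9) at $t$ is the pairing of $\widetilde A_{t+k,t}$ with $\widetilde A_{t,t+k}$, and its rank is $m(t,k)$.

Let $M\ge1$ bound the orders of the poles of $\Psi$. Then $\Lambda_{st}=A_{s-t}/A_{s-t}(h-t)^M$ is a model. Each $\Lambda_{tt}$ is local, so the index set is $\mathbb C$.

An inverse pair between $t+k$ and $t$ exists exactly when $T_k(t)\ne0$. One is then $x=e^k$, $y=T_k(h)^{-1}f^k$, and
$$\widetilde\Omega(x,wy)=\operatorname{Res}_{z=t}\,w\Psi_k/T_k .$$
So (3) means $m(t,k)\le1$, and $\mu$ is the residue of $\Psi_k/T_k$. Theorem A is now Theorem 2. ∎

**4.2. Examples.** (i) Let $\Psi=r/(z-t)$ with $r\ne0$. This is the family studied in [3]. Let $a$ and $b$ be the least positive integers with $T(t+a)=0$ and $T(t-b)=0$, or $\infty$ if there are none.

If $T(t)\ne0$, the character is that of the $gl_{a+b}$-module with the single label $r/T(t)$, on the bond that separates $a$ points from $b$ points. If $T(t)=0$, it is
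$$\prod_{i=1}^{a}\prod_{j=1}^{b}(1-q^{i+j-1})^{-1}.$$
For $a=b=\infty$ this is MacMahon's function, in agreement with [3, Ch. 2, Theorem 2].

(ii) Let $T=1$ and $\Psi=rz^{-2}-r(z-1)^{-2}+\mu z^{-1}$ with $r\ne0$. The integers split into the classes $\{1\}$ and $\mathbb Z\setminus\{1\}$. All labels vanish except the one between $2$ and $0$, which is $\mu+2$. For $\mu=-2$ and $\mu=-1$ the characters are respectively
$$\prod_{k\ge1}(1-q^k)^{-4},\qquad\prod_{k\ge1}(1-q^k)^{-4}\sum_{n\ge0}\frac{q^{n(n+1)}}{(1-q)^2\cdots(1-q^n)^2}.$$

## Chapter 3. Unitary Representations

### 1. The General Criterion

**1.0.** Let $*$ be an antilinear anti-involution of $A$ with $h^*=h$ and $\overline{\omega(a,b)}=\omega(b^*,a^*)$. A module is *unitary* if it has a positive definite Hermitian form for which $a^*$ is adjoint to $a$. We assume that $L(E)$ is quasifinite. We also assume that $E$ is unitary, which is clearly necessary.

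The adjoint in $\operatorname{End}E$ preserves each factor $sl_{n_p}$ and defines a compact form on it. The ideal $\ker\rho_p$ is $*$-stable, since it is the largest ideal whose elements have zero component in that factor. The induced involution of $\operatorname{Mat}_{n_p}$ is therefore the adjoint for a definite form. Choosing orthonormal bases in Lemma 5, we get $\overline{\Omega(a,b)}=\Omega(b^*,a^*)$.

The rule $(a_{st})^*=(a^*)_{\bar t\bar s}$ defines an involution of $\widetilde A$, and $\widetilde\Omega$ has the same reality property. So $*$ descends to $\Lambda=\Lambda^{\min}$. We use only windows stable under complex conjugation.

For $a\in A_k$ with $k>0$, the squared norm of $a^*v$ is $\Omega(a,a^*)$. So unitarity implies
$$\Omega(a,a^*)\ge0\qquad(a\in A_k,\ k>0).\tag{P}$$

**1.1. Proposition 3.** *Assume* (P). *Then $1_s=0$ for nonreal $s$, and every $\Lambda_{ss}$ is a finite-dimensional $C^*$-algebra. For large $S$, the radical $J$ of $R=1_S\Lambda1_S$ satisfies $J^2=0$, and $\widetilde\Omega$ is nondegenerate on $J$.*

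*Proof.* Put $N=\ker\widetilde\Omega\subset\Lambda$. By (7) and the surjectivity of $\tau$, the form $\widetilde\Omega(x,x^*)$ is semidefinite in each nonzero degree. Hence
$$\widetilde\Omega(x,x^*)=0\ \Longrightarrow\ x\in N\qquad(\deg x\ne0).\tag{10}$$

Let $u$ have degree zero and $u^*u=0$. Then $\rho(u)=0$, so $u\Lambda_0\subset N$ by (6). For homogeneous $x$ of nonzero degree, (2) gives
$$\widetilde\Omega(ux,x^*u^*)=\widetilde\Omega(x,x^*u^*u)=0 .$$
So $u\Lambda\subset N$ by (10), and then $\Lambda u\Lambda\subset N$ by (1). Minimality of $\Lambda$ gives $u=0$.

This applies to $u=1_s$ for nonreal $s$. For real $s$, we use that a finite-dimensional complex $*$-algebra in which $u^*u=0$ forces $u=0$ is a $C^*$-algebra. In particular $J$ has no component of degree zero.

Suppose $J^r\ne0=J^{r+1}$ with $r\ge2$. By (1), $\widetilde\Omega(J^2,J^r)=0$. The ideal $J^r\subset J^2$ is graded and $*$-stable, so (10) gives $J^r\subset N$. This contradicts Proposition 1. Hence $J^2=0$.

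Now $R_{ii}=\mathbb C\varepsilon_i$, so $J=\bigoplus_{i\not\sim j}R_{ij}$. By Lemma 1, an element of $J$ orthogonal to $J$ lies in $N$. By (1) and $J^2=0$, these elements form an ideal of $R$. It is zero by Proposition 1. ∎

**1.2.** Under (P), choose the $\varepsilon_i$ self-adjoint. Each chain $C$ then spans a matrix algebra. After rescaling, its matrix units satisfy $E_{ij}^*=\sigma_i\sigma_jE_{ji}$ with $\sigma_i=\pm1$. Give the bond $\{i,j\}$ the sign $\sigma_i\sigma_j$. The labels are real.

**Theorem 3.** *$L(E)$ is unitary if and only if* (P) *holds and every chain of $\Lambda^{\min}$ is admissible in the sense of* 0.7.

**Lemma 7.** *$L_C$ is unitary for the involution $E_{ij}^*=\sigma_i\sigma_jE_{ji}$ if and only if $C$ is admissible.*

*Proof.* We may assume $C$ finite. With no negative bond this is the classical statement for $u(n)$. With one negative bond, (U3) is the classification of the unitary highest weight modules of $su(p_+,p_-)$, due to Enright–Howe–Wallach [14] and Jakobsen [15].

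Suppose there are at least two negative bonds and $L_C$ is unitary. Let $(\nu_i)$ be the highest weight and $v_C$ the highest vector. For $i<j$ the squared norm of $E_{ji}v_C$ is $\sigma_i\sigma_j(\nu_i-\nu_j)$. If $i<j<l$ and $\sigma_i=\sigma_l\ne\sigma_j$, this gives $\nu_i\le\nu_j\le\nu_l\le\nu_i$. So $\nu$ is constant on any three consecutive blocks of constant sign, and all labels vanish. Conversely, zero labels give a one-dimensional unitary module. ∎

**1.3. Proof of Theorem 3.** We may assume (P). By Proposition 3 and Lemma 1, for a large window $\widehat R$ is the semidirect product of $\mathfrak l=\bigoplus_{i\sim j}R_{ij}$ and the Heisenberg algebra $J\oplus\mathbb Cc$. The Fock module $F$ of the latter is unitary by (P).

The grading of $L^R$ is bounded above. Hence $L^R=F\otimes V$, where $V$ is the space of vectors killed by $J_{>0}$.

For $x\in\mathfrak l$, let $W(x)$ be the symmetrized quadratic expression in $J$ with $[W(x),u]=[x,u]$ for all $u\in J$. Then $W$ is a Lie homomorphism and $W(x)^*=W(x^*)$. Splitting the central extension over $\mathfrak l$, the operators $x-W(x)$ make $V$ an irreducible highest weight $\mathfrak l$-module. The invariant form on $L^R$ is the product of the invariant forms on $F$ and $V$.

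The element $W(\sum t_i\varepsilon_i)$ acts on the vacuum by
$$-\frac12\sum_{i<j,\ i\not\sim j}m_{ij}(t_i-t_j).$$
Here $m_{ij}=\dim R_{ij}$ depends only on the classes of $i$ and $j$. So the label of $V$ on a bond $i<j$ is $\mu_{ij}+\sum_{i<l<j}m_{il}$. Thus $V$ is the tensor product of the modules attached to the chains of $R$.

The isomorphism of Proposition 2 preserves the invariant forms, by the claim in its proof and because $\tau(a^*)=\tau(a)^*$.

If all $L_C$ are unitary, then so are all $L^R$, and hence so is $L(E)$. Conversely, every weight vector of $L_C$ occurs, tensored with highest vectors, at a fixed level of $L^R$ for all large $S$. So unitarity of $L(E)$ implies that of each $L_C$. Now apply Lemma 7. ∎

### 2. The Case of $gl(\lambda)$

**2.1. Proof of Theorem B.** By (9), condition (P) says that $\sum\operatorname{Res}p\bar p\,\Psi_k\ge0$ for all $p$ and $k$. Equivalently, all poles of each $\Psi_k$ are real and simple, with positive residues. For $k=1$ this is condition 1 of the theorem. Given condition 1, (P) becomes
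$$\sum_{j=0}^{k-1}r_{t+j}\prod_{0\le l<k,\ l\ne j}T(t+l)\ge0\qquad(t\in\mathbb R,\ k\ge1).\tag{11}$$

Assume (P). The idempotents $1_s$ of one string are joined by inverse pairs, so in $\Lambda^{\min}$ they vanish or survive together. If they vanish, all labels of the string are zero. The surviving strings are the chains of $\Lambda^{\min}$, with labels $r_s/T(s)$. Their signs are those of $T(s)$, because $(e_{s+1,s})^*e_{s+1,s}=T(s)1_s$. By Theorem 3, $L$ is unitary exactly when conditions 1 and 2 and inequality (11) hold.

It remains to compare (11) with condition 3, assuming conditions 1 and 2. Count the zeros among $T(t),\dots,T(t+k-1)$.

* If there is none, the left side of (11) is $T_k(t)$ times the sum of the labels between $t$ and $t+k$. This is a squared norm in the unitary module of the string, so it is nonnegative.
* If there are at least two, the left side is zero.
* If there is exactly one, at $s$, the left side is $r_s$ times the product of the other values of $T$.

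The inequalities of the third kind, taken for all $t$ and $k$, are equivalent to condition 3. ∎

**2.2.** Take $T(s)=(s-\frac\lambda2)(s+\frac\lambda2+1)$ with $\lambda$ real. This gives the real form of $gl(\lambda)$ containing $su(1,1)$. We disregard the scalar by which $1$ acts.

**Corollary.** (1) *For $\lambda>1$, the unitary irreducible quasifinite highest weight modules are parametrized by pairs of Young diagrams.*

(2) *For $-1\le\lambda<0$ and every $r>0$, the module with $\Psi=r/(z-\frac\lambda2)$ is unitary and has character $\prod_{k\ge1}(1-q^k)^{-k}$.*

*Proof.* (1) The polynomial $T$ is negative on an interval of length $\lambda+1>2$. The strings $\frac\lambda2+1+\mathbb Z_{\ge0}$ and $-\frac\lambda2-1-\mathbb Z_{\ge0}$ have only positive bonds. Every other string has at least two negative bonds, so its labels vanish. Condition 3 excludes poles at the zeros of $T$. What remains is a finitely supported family of nonnegative integer labels on each of the two positive strings.

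(2) We have $T(\frac\lambda2+l)=l(l+\lambda+1)>0$ for all integers $l\ne0$. Apply Theorem B and Example (i) of Chapter 2. ∎

The modules in (2) belong to the exceptional family of [3].
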